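# Bounding the scalar redshift of screened scalar-tensor theories with LISA Pathfinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chameleon field that is suppressed on the ground grows in interplanetary space, where it shifts the rate of clocks. Lévy and Uzan have forecast that a space clock accurate to $10^{-20}$ would reach untested parameters. We show that existing data already go further. We prove that, for a spacecraft of any shape, a large enough ambient field multiplies the gravitational forces between its parts by $1+2\beta^2$, where $\beta$ is the coupling to matter. LISA Pathfinder measured Newton's constant in flight and found no such enhancement. For $\beta\gtrsim0.2$, this limits the scalar redshift at its location to $7\times10^{-24}\beta^2$. A second inequality bounds the ambient field from below without smoothing the interplanetary medium. With the standard dust density, we obtain $\Lambda<5.4\times10^{-5}\beta^{3/5}$ eV for the $n=1$ chameleon and $|f_{R0}|<6.4\times10^{-10}$ for Hu–Sawicki gravity. The latter is more than ten times below the limits from galaxies. A medium four times denser relaxes the two coefficients to $8.5\times10^{-5}$ and $6.5\times10^{-9}$.

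## I. Introduction

Light scalar fields appear in many extensions of General Relativity. If they couple to matter with gravitational strength, they must be hidden from local experiments. The chameleon mechanism does this by driving the field to small values in dense surroundings [1]. It also underlies the viable $f(R)$ theories, such as the Hu–Sawicki model [2].

These theories have been tested on many scales [3]. Laboratory experiments, notably torsion balances [4] and atom interferometers [5], have excluded the $n=1$ chameleon at the dark energy scale $\Lambda=2.4$ meV. The Hu–Sawicki model is best constrained by galaxies, which give $|f_{R0}|<1.4\times10^{-8}$ [6] and $|f_{R0}|\lesssim10^{-8}$ [7]. Its Solar system bounds are much weaker [2, 8].

Clocks have been proposed as a way to go further. Lévy and Uzan [9] isolated the scalar part of the gravitational redshift. They found that a clock of accuracy $10^{-20}$ on an unscreened satellite would probe new parameters at gravitational strength coupling, but that present space clocks fall short by orders of magnitude. Feleppa *et al.* [10] studied the window $0.1\le n\le1$, $1\le\beta\le100$ at $\Lambda=2.4$ meV. They excluded part of it with satellite data and forecast that a Sagnac test at $10^{-19}$ would close it.

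Our starting point is an older prediction of Khoury and Weltman [1]: small bodies in space can lose their screening, so that Newton's constant measured there differs from its ground value. The LISA Pathfinder (LPF) collaboration has since made that measurement [11]. Its precision of 6% is modest, and to our knowledge it has not been used to constrain screening. Earlier work considered a possible LPF passage through the Sun–Earth saddle point [12], and the stiffness of the MICROSCOPE accelerometers in low orbit [13].

The aim of this article is to turn the LPF result into bounds on the scalar redshift and on model parameters. Two obstacles, both noted in Ref. [9], must be removed. A spacecraft is not a uniform sphere, and the interplanetary medium is neither uniform nor smooth. We treat both with inequalities that hold for the full nonlinear equation.

Section II fixes the notation and Sec. III states the inequalities. Section IV applies them to the data, and Sec. V concludes. The derivations are given in the appendices.

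## II. Screened scalars: definitions and notations

### A. Field equation

We set $c=\hbar=1$ and $M_{\rm Pl}^{-2}=8\pi G$, where $G$ is the bare constant. Matter couples to the metric $\Omega^2g_{\mu\nu}$, with $\Omega=e^{\beta\phi/M_{\rm Pl}}$, and the scalar has potential $V$. Define

$$\chi=\frac{\beta\phi}{M_{\rm Pl}},\qquad \kappa=2\beta^2,\qquad \sigma(\chi)=-\frac{dV}{d\chi}.$$

Thus $\sigma(\chi)$ is the matter density at which $\chi$ minimizes the effective potential. For $0<\chi\ll1$, the static field equation is

$$\Delta\chi=4\pi G\kappa\,[\rho-\sigma(\chi)].\tag{1}$$

We take $\sigma$ to be positive, continuous and decreasing, as in all the models considered below.

Matter falls with acceleration $-\nabla(\Phi+\chi)$, where $\Phi$ is the Newtonian potential. The scalar redshift between two clocks is [9]

$$z_\phi=\chi_2-\chi_1<\chi_2 .\tag{2}$$

As in Ref. [9], we neglect $V$ as a source of $\Phi$. For any density $f$ we write

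$$U[f](\mathbf x)=G\int \frac{f(\mathbf y)}{|\mathbf x-\mathbf y|}\,d^3y .$$

### B. Two families of models

For the chameleon with $V=\Lambda^{n+4}/\phi^n$,

$$\sigma(\chi)=n\Lambda^{n+4}\left(\frac{\beta}{M_{\rm Pl}}\right)^{n}\chi^{-(n+1)}.\tag{3}$$

The Hu–Sawicki model of index $k$ has $f_R=-|f_{R0}|(R_0/R)^{k+1}$ at high curvature. Its trace equation is $3\Delta f_R=R-8\pi G(\rho+4\rho_\Lambda)$, where $\rho_\Lambda$ is the dark energy density [2]. Setting $\chi=|f_R|/2$ gives Eq. (1) with

$$\kappa=\frac13,\qquad \sigma(\chi)=\rho_R\left(\frac{|f_{R0}|}{2\chi}\right)^{1/(k+1)},\tag{4}$$

where $\rho_R=R_0/8\pi G=2.6\times10^{-26}\ {\rm kg/m^3}$. The negligible constant $4\rho_\Lambda$ is absorbed in $\rho$.

In both families $\sigma\propto\chi^{-p}$. Our numerical bounds assume $p\le3$, which covers $0<n\le2$ and every $k>0$.

### C. Assumptions

1. The field is classical and quasi-static, and the spacecraft does not change its value at infinity.
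2. The results and uncertainties of Ref. [11] are taken as published.
3. The terrestrial value of Newton's constant is $G_\oplus=(1+\delta)G$, with $\delta<0.02\beta$.

The third assumption expresses screening on Earth. Appendix D derives it from lunar ranging and an ocean measurement of $G_\oplus$. That is the only place where we use the thin-shell approximation.

## III. The scalar field of a spacecraft

### A. A spacecraft of arbitrary shape

Let $\chi_0$ solve Eq. (1) for an arbitrary environment $\rho_0$. Let $\chi$ be the solution after a spacecraft of density $\rho_s$ is added. Suppose that its mass is at most $M$ and its density at most $\rho_{\max}$. Then its Newtonian potential obeys

$$U[\rho_s]\le U_*\equiv\frac{3GM}{2a},\qquad a=\left(\frac{3M}{4\pi\rho_{\max}}\right)^{1/3}.\tag{5}$$

Appendix B proves this, together with the following three statements.

First, everywhere in space,

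$$\chi_0-\kappa U_*\le\chi\le\chi_0 .\tag{6}$$

Second, define the screening density $s=\sigma(\chi)-\sigma(\chi_0)\ge0$. Then, exactly,

$$\chi=\chi_0-\kappa U[\rho_s]+\kappa U[s],\qquad \int s\,d^3x\le M.\tag{7}$$

Third, suppose that $s\le s_1$ within a distance $\ell$ of a test mass on board. Its acceleration is then

$$\mathbf a=\mathbf a_0+(1+\kappa)\,\mathbf a_N+\kappa\,\mathbf e,\qquad |\mathbf e|\le4\pi Gs_1\ell+\frac{GM}{\ell^2}.\tag{8}$$

Here $\mathbf a_N$ is the Newtonian attraction of the spacecraft, computed with the bare $G$. The term $\mathbf a_0$ is due to the ambient fields, which do not depend on $\rho_s$.

Equation (8) includes all walls, housings and electrodes. They do not shield the force when $s$ is small, because the field inside them stays far from the minimum of its effective potential.

### B. The ambient field

Let $B$ be a ball of radius $D$ centered on the spacecraft, which we place at the origin. Enclose the large bodies that meet $B$ in balls $K_i$, with centers $\mathbf x_i$ and radii $a_i$. Let $\rho_d$ be the density of all other ambient matter in $B$. Let $U_B[\rho_d]$ be its potential with zero boundary value on $\partial B$.

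Define $A$ as the unique positive root of

$$\sigma(A)=\frac{3A}{2\pi G\kappa D^2}.\tag{9}$$

Appendix C proves that, in $B$ and outside the $K_i$,

$$\chi_0(\mathbf x)\ge A\left[1-\frac{|\mathbf x|^2}{D^2}-\sum_i\frac{a_i}{|\mathbf x-\mathbf x_i|}\right]-\kappa U_B[\rho_d](\mathbf x).\tag{10}$$

This holds whatever lies outside $B$, so screening by the Sun or the Galaxy cannot weaken it. Moreover, the diffuse matter enters only through its Newtonian potential, which is linear in the density. The bound therefore applies to a medium of separate grains and protons, and avoids the averaging problem raised in Ref. [9].

At the center,

$$U_B[\rho_d](0)=G\int_B\rho_d\left(\frac1{|\mathbf y|}-\frac1D\right)d^3y\equiv\frac{2\pi}{3}G\bar\rho D^2\equiv U_d .\tag{11}$$

This defines a weighted mean density $\bar\rho$, which equals $\rho_d$ for a uniform medium.

## IV. Constraints from flight data

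### A. The two measurements

LPF operated near the Sun–Earth point L1. It carried two test masses of 1.928 kg, about 0.38 m apart [14]. Reference [11] reports two determinations of Newton's constant, in units of $10^{-11}\,{\rm m^3\,kg^{-1}\,s^{-2}}$:

$$G_1=6.71\pm0.42,\qquad G_2=6.15\pm0.35.\tag{12}$$

The first uses the force on one test mass when a source mass is displaced. The second uses the change in their relative acceleration as a fuel tank empties. In each case both source and detector are on board.

The mass of the spacecraft during science operations was below 500 kg [15]. No material is denser than $2.26\times10^4\ {\rm kg/m^3}$. Equation (5) then gives $a=0.174$ m and

$$U_*=3.2\times10^{-24},\tag{13}$$

with no need for a model of the spacecraft.

Let $N$ be the region within $\ell=100$ km of the spacecraft. We call LPF *transparent* if

$$s\le10^{-13}\ {\rm kg/m^3}\quad\text{throughout }N.\tag{14}$$

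In that case Eq. (8) gives $|\mathbf e|<1.2\times10^{-17}\ {\rm m/s^2}$. For comparison, moving one test mass by only $10\ \mu$m changes the acceleration of the other by $5\times10^{-14}\ {\rm m/s^2}$. A single gram of fuel at one meter produces $7\times10^{-14}\ {\rm m/s^2}$. The term $\mathbf e$ is therefore negligible, and a transparent LPF would have measured

$$G_{\rm flight}=(1+\kappa)G>\frac{1+2\beta^2}{1+0.02\beta}\,G_\oplus .\tag{15}$$

Table I compares this prediction with the data. **Transparency is excluded for $\beta\gtrsim0.2$.** At the $f(R)$ coupling, each experiment separately rejects it at five standard deviations or more. The significance at $\beta=0.2$ benefits from $G_2$ lying 1.5 standard deviations below the ground value.

**Table I.** Prediction (15), in the units of Eq. (12), and its excess over each measurement in standard deviations.

| $\beta$ | Lower bound on $G_{\rm flight}$ | Excess over $G_1$ | Excess over $G_2$ |
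|---|---|---|---|
| 0.2 | 7.18 | 1.1 | 2.9 |
| 0.3 | 7.83 | 2.7 | 4.8 |
| $1/\sqrt6$, as in $f(R)$ | 8.83 | 5.0 | 7.6 |
| 1 | 19.6 | 30 | 38 |

### B. Orders of magnitude for the environment

We choose $D=10^{11}$ m, so that the Sun lies outside $B$. Light crosses this ball in eleven minutes, much faster than its mass distribution changes.

Consider the sum in Eq. (10). The Earth with 1000 km of atmosphere, at a distance of at least $1.2\times10^9$ m, contributes less than $0.0062$. The Moon contributes less than $0.0022$. Mercury, Venus, Mars and the asteroids together add less than $10^{-3}$. The potential of the diffuse matter varies negligibly across $N$, so

$$\chi_0\ge0.99A-\kappa U_d\quad\text{on }N.\tag{16}$$

We use two values of $\bar\rho$, both discussed in Appendix E. The standard value is $1.2\times10^{-19}\ {\rm kg/m^3}$ and the high value is $5\times10^{-19}\ {\rm kg/m^3}$. Because they include dust, both exceed the $10^{-20}\ {\rm kg/m^3}$ of Ref. [9]. This makes our parameter limits more conservative.

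### C. Bound on the potential

Define

$$W=\frac{U_*+U_d}{0.94},\qquad \rho_*=\frac{3W}{2\pi GD^2}.\tag{17}$$

We claim that LPF is transparent whenever $\sigma(\kappa W)\ge\rho_*$.

The left side of Eq. (9) decreases with $A$ and the right side increases. The hypothesis thus implies $A\ge\kappa W$. Equations (6) and (16) give, on $N$,

$$\chi\ge0.99A-\kappa(U_d+U_*)=0.99A-0.94\,\kappa W\ge A/20 .$$

For $\sigma\propto\chi^{-p}$ and $\chi\ge A/20$, we have $|\sigma'(\chi)|\le p\,20^{p+1}\sigma(A)/A$. Also $\chi_0-\chi\le\kappa U_*$. The mean value theorem and Eq. (9) then give, for $p\le3$,

$$s\le p\,20^{p+1}\,\frac{3U_*}{2\pi GD^2}\le9.9\times10^{-14}\ {\rm kg/m^3}.$$

This proves the claim. For $\beta\gtrsim0.2$, the data therefore require

$$\boxed{\ \sigma(2\beta^2W)<\rho_*\ }\tag{18}$$

Inserting Eqs. (3) and (4), we find

$$\Lambda^{n+4}<\frac{2^{n+1}}{n}\,\beta^{n+2}M_{\rm Pl}^{\,n}W^{n+1}\rho_*,\qquad
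|f_{R0}|<\frac23W\left(\frac{\rho_*}{\rho_R}\right)^{k+1}.\tag{19}$$

Table II evaluates these limits with $M_{\rm Pl}=2.435\times10^{27}$ eV and $1\ {\rm kg/m^3}=4.31\times10^{15}\ {\rm eV^4}$.

**Table II.** Inputs and upper limits. The chameleon limits apply for $\beta\gtrsim0.2$.

| | Standard density | High density |
|---|---|---|
| $\bar\rho$ (kg/m³) | $1.2\times10^{-19}$ | $5\times10^{-19}$ |
| $W$ | $5.39\times10^{-24}$ | $1.17\times10^{-23}$ |
| $\rho_*$ (kg/m³) | $3.47\times10^{-19}$ | $7.51\times10^{-19}$ |
| $\Lambda$ (eV), $n=1$ | $5.4\times10^{-5}\,\beta^{3/5}$ | $8.5\times10^{-5}\,\beta^{3/5}$ |
| $\Lambda$ (eV), $n=2$ | $1.4\times10^{-3}\,\beta^{2/3}$ | $2.3\times10^{-3}\,\beta^{2/3}$ |
| $\lvert f_{R0}\rvert$, $k=1$ | $6.4\times10^{-10}$ | $6.5\times10^{-9}$ |
| $\lvert f_{R0}\rvert$, $k=1/2$ | $1.8\times10^{-13}$ | $1.3\times10^{-12}$ |

### D. Bound on the redshift

Take a model that obeys Eq. (18), and suppose that $\chi_0\ge1.09\,\kappa U_*$ on $N$. Equation (6) gives $\chi\ge0.09\,\kappa U_*$. For either column of Table II,

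$$s\le\sigma(0.09\,\kappa U_*)<\rho_*\left(\frac{W}{0.09\,U_*}\right)^3<6\times10^{-14}\ {\rm kg/m^3}.$$

LPF would again be transparent, so the supposition is excluded.

The ambient field is effectively constant across $N$. By Eq. (6), the hardware of a clock can only lower it. For any clock at the location of LPF, compared with a clock on the ground, Eq. (2) thus gives

$$\boxed{\ z_\phi<\chi_0<7\times10^{-24}\,\beta^2\qquad(\beta\gtrsim0.2)\ }\tag{20}$$

For the Hu–Sawicki model, this means $|f_R|<2.4\times10^{-24}$ near L1.

### E. Comparison with earlier bounds and forecasts

*Space clocks.* Reference [9] assumes a uniform medium, with equilibrium field $\chi_\infty$, and takes $z_\phi=\chi_\infty$ as the largest possible signal. In that setting $\chi_0\ge0.98\chi_\infty$ at L1 (Appendix C). Hence $\chi_\infty<7.2\times10^{-24}\beta^2$, which bounds the signal on every orbit. At $\beta=1$ this is about 1400 times below the best sensitivity forecast there. A clock of accuracy $10^{-20}$ would see nothing for $0.2\lesssim\beta\le37$.

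*The $n=1$ chameleon.* The same forecast has $\chi_\infty^2=\beta\Lambda^5/(M_{\rm Pl}\rho)$ with $\rho=10^{-20}\ {\rm kg/m^3}$. It therefore reaches down to $\Lambda=4.0\times10^{-4}\beta^{-1/5}$ eV, which Ref. [9] finds to be beyond existing constraints at gravitational strength. At $\beta=1$, our limit is lower than this forecast by a factor of 7 for the standard density and 4.7 for the high one.

*The dark energy scale.* For $\Lambda=2.4$ meV and the high density,

$$\frac{\sigma(\kappa W)}{\rho_*}\simeq n\left(\frac{4.2\times10^{-8}}{\beta}\right)^{n}\frac{4.4\times10^{14}}{\beta^2}.$$

This ratio decreases with $\beta$, and its logarithm is concave in $n$. At $\beta=100$ it is about 18 for $n=1$ and $5\times10^8$ for $n=0.1$. Equation (18) therefore excludes the whole window of Ref. [10].

*Hu–Sawicki gravity.* For $k=1$ and the standard density, our limit is about twenty times below that of Ref. [6] and fifteen times below that of Ref. [7]. For the high density, the gain falls to a factor of about two or slightly less.

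### F. Limitations

The measurements give no useful constraint for $\beta\lesssim0.2$. For $\beta\gtrsim37$, LPF may be screened while a smaller satellite is not, so clocks keep some discovery potential. We do not address the laboratory proposal of Ref. [9], which concerns $\beta\gg10^5$.

The dust density is the least certain input. Across Table II it changes the $n=1$ limit by a factor of 1.6 and the $k=1$ limit by a factor of 10. It leaves Eq. (20) unchanged.

## V. Conclusion and perspectives

### A. Summary

An ambient field that shifts the rate of a space clock by more than $7\times10^{-24}\beta^2$ also removes the screening of a 500 kg spacecraft, whatever its shape. The self-gravity measured by LISA Pathfinder rules this out for $\beta\gtrsim0.2$. At gravitational strength coupling, the forecast for space clocks is thus superseded by a bound from existing data that is three orders of magnitude deeper in redshift. The same argument constrains Hu–Sawicki gravity more tightly than galaxies do.

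### B. Perspectives

Equation (13) treats LPF as if it were a ball of osmium. The collaboration's detailed mass model [16] would give a smaller $U_*$ and tighten Eq. (20) in proportion. A more precise measurement of Newton's constant in flight would lower the threshold on $\beta$.

The symmetron requires a separate analysis, because its field equation lacks the monotonicity used below.

## Appendix A: Comparison principle

We use the following standard consequence of the maximum principle [17]. Laplacians are understood as distributions, so the density may be discontinuous.

*Let $\chi>0$ solve Eq. (1) in an open set $O$. Let $\psi$ be continuous and satisfy*

$$\Delta\psi\ge4\pi G\kappa\,[\rho-\sigma(\psi)]\quad\text{wherever }\psi>0.\tag{A1}$$

*Suppose that $\limsup(\psi-\chi)\le0$ on $\partial O$, and also at infinity if $O$ is unbounded. Then $\psi\le\chi$ in $O$.*

To see this, consider the open set where $\psi>\chi$. There $\psi>0$, and

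$$\Delta(\psi-\chi)\ge4\pi G\kappa\,[\sigma(\chi)-\sigma(\psi)]\ge0 .$$

Thus $\psi-\chi$ is subharmonic on this set, with nonpositive boundary values. It cannot be positive there, so the set is empty.

## Appendix B: Derivation of the spacecraft inequalities

**Equation (5).** Fix $\mathbf x$. Let $\rho_b$ equal $\rho_{\max}$ in the ball of radius $a$ about $\mathbf x$, and zero elsewhere. It has mass $M$, and $U[\rho_b](\mathbf x)=U_*$. With $r=|\mathbf y-\mathbf x|$,

$$U[\rho_s](\mathbf x)-U_*=G\int(\rho_s-\rho_b)\left(\frac1r-\frac1a\right)d^3y+\frac Ga\left(\int\rho_s\,d^3y-M\right).$$

The first integrand is nonpositive both for $r<a$ and for $r>a$. The last term is nonpositive too.

**Equation (6).** Since $\rho_s\ge0$, the function $\chi$ satisfies Eq. (A1) for the density $\rho_0$. Also $\chi-\chi_0\to0$ at infinity. Hence $\chi\le\chi_0$.

Next, set $\psi=\chi_0-\kappa U[\rho_s]$. Where $\psi>0$ we have $\sigma(\psi)\ge\sigma(\chi_0)$, so

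$$\Delta\psi=4\pi G\kappa\,[\rho_0+\rho_s-\sigma(\chi_0)]\ge4\pi G\kappa\,[\rho_0+\rho_s-\sigma(\psi)].$$

Hence $\chi\ge\psi\ge\chi_0-\kappa U_*$.

**Equation (7).** By the preceding inequalities, $v=\chi-\chi_0+\kappa U[\rho_s]$ satisfies

$$0\le v\le\kappa U[\rho_s],\qquad \Delta v=-4\pi G\kappa\,s .$$

It is a nonnegative superharmonic function that vanishes at infinity. The Riesz representation theorem then gives $v=\kappa U[s]$, and so $U[s]\le U[\rho_s]$.

For $f\ge0$, the mean of $U[f]$ on a sphere of radius $R$ about the origin, multiplied by $R$, is

$$G\int f\,\min(1,R/|\mathbf y|)\,d^3y .$$

This increases to $G\int f\,d^3y$ as $R\to\infty$. Therefore $\int s\le\int\rho_s\le M$.

**Equation (8).** Write $\Phi=\Phi_0-U[\rho_s]$, where $\Phi_0$ is the ambient potential. Equation (7) gives

$$-\nabla(\Phi+\chi)=-\nabla(\Phi_0+\chi_0)+(1+\kappa)\nabla U[\rho_s]-\kappa\nabla U[s].$$

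Splitting the last term at distance $\ell$ yields

$$|\nabla U[s]|\le G\int_{r<\ell}\frac{s_1}{r^2}\,d^3y+\frac{G}{\ell^2}\int s\,d^3y\le4\pi Gs_1\ell+\frac{GM}{\ell^2}.$$

Averaging over the test mass gives Eq. (8). The test mass is part of $\rho_s$, so its own effect on the field is included.

## Appendix C: Derivation of the ambient field bound

Let $\psi$ be the right side of Eq. (10), on $O=B\setminus\bigcup_iK_i$. The terms $a_i/|\mathbf x-\mathbf x_i|$ treat each body as a grounded conductor, following the electrostatic analogy for chameleons [18].

The potential $U_B[\rho_d]$ is nonnegative. Hence $\psi\le A$ in $O$, and $\psi\le0<\chi_0$ on $\partial O$. The conductor terms are harmonic in $O$, so

$$\Delta\psi=-\frac{6A}{D^2}+4\pi G\kappa\rho_d=4\pi G\kappa\,[\rho_d-\sigma(A)].$$

Where $\psi>0$, we have $\sigma(\psi)\ge\sigma(A)$. Equation (A1) therefore holds, and Eq. (10) follows.

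For a uniform medium of density $\sigma(\chi_\infty)$, the same argument applies to

$$\psi=\chi_\infty\left[1-\sum_i\frac{a_i}{|\mathbf x-\mathbf x_i|}\right]$$

on the whole exterior of the bodies. The Sun adds about $0.005$ to the sum, which gives $\chi_0\ge0.98\chi_\infty$ at L1.

## Appendix D: Newton's constant on Earth

If terrestrial measurements were also unscreened, the factor $1+\kappa$ would cancel in the comparison with LPF. We exclude this with the standard thin-shell formulas [1].

Zumberge *et al.* measured gravity through $H=5$ km of seawater and found $G_\oplus=6.677\pm0.013$, in the units of Eq. (12) [19]. This agrees with the laboratory value. Let $\chi_\infty$ now denote the field surrounding the Sun and the Earth. There are two cases.

**Small field.** Suppose $\chi_\infty/\kappa<GM_{\rm atm}/R_\oplus\simeq6\times10^{-16}$, where $M_{\rm atm}$ is the mass of the atmosphere. The Earth's shell then lies within the atmosphere. The ocean is screened and $\delta$ is negligible.

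**Large field.** Otherwise, the interplanetary range $(\chi_\infty/4\pi G\kappa p\bar\rho)^{1/2}$ exceeds $10^{14}$ m, and lunar ranging applies. A screened body with surface potential $\Phi_i=GM_i/R_i$ carries a fraction $\chi_\infty/\kappa\Phi_i$ of its full scalar charge. The accelerations of the Moon and the Earth toward the Sun thus differ by the fraction

$$\eta=\frac{\chi_\infty^2}{\kappa\Phi_\odot}\left(\frac1{\Phi_{\rm Moon}}-\frac1{\Phi_\oplus}\right).$$

Here $\Phi_\odot=2.1\times10^{-6}$, $\Phi_\oplus=7.0\times10^{-10}$ and $\Phi_{\rm Moon}=3.1\times10^{-11}$. The measured difference, $(-3\pm5)\times10^{-14}$ [20], gives $|\eta|<1.3\times10^{-13}$ and hence $\chi_\infty<5\times10^{-15}\beta$. Much larger fields, which unscreen the Moon or the Earth, are excluded by the same data together with the Cassini bound [21].

Across the Earth's shell, the scalar acceleration rises from zero to $\chi_\infty/R_\oplus$. The water column, of density $\rho_w$, changes the Newtonian acceleration by $4\pi G\rho_wH$. Therefore

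$$\delta\le\frac{\chi_\infty}{4\pi G\rho_wHR_\oplus}\simeq\frac{\chi_\infty}{3\times10^{-13}}<0.02\,\beta .$$

## Appendix E: Density of the interplanetary medium

At 1 au, the meteoroid model of Grün *et al.* gives a dust density of about $10^{-19}\ {\rm kg/m^3}$ [22]. The solar wind adds about $10^{-20}\ {\rm kg/m^3}$ and dark matter about $10^{-21}\ {\rm kg/m^3}$.

The dust density falls roughly as $r^{-1.3}$ with distance from the Sun, and the wind density as $r^{-2}$. The weighting in Eq. (11) raises these two contributions by about 1% and 5%. We ignore the thinning of the dust away from the ecliptic, which would lower $\bar\rho$. Rounding up gives our standard value.

For the high value we use the rate at which the Earth accretes dust. Grains of density $\rho$ approaching at speed $v$ are accreted at the rate

$$\dot M=\pi R_\oplus^2\,\rho\left(v+\frac{v_{\rm esc}^2}{v}\right)\ge2\pi R_\oplus^2\,v_{\rm esc}\,\rho .$$

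Love and Brownlee estimate $\dot M\simeq1.1\times10^5$ kg per day, with an uncertainty of 50% [23]. This is above most later estimates. Its central value gives $\rho\le4.5\times10^{-19}\ {\rm kg/m^3}$ for any distribution of speeds. Adding the other components and rounding up gives $5\times10^{-19}\ {\rm kg/m^3}$.
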